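\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\sd}{\mathsf d}
\newcommand{\ssf}{\mathsf s}
\newcommand{\bu}{\bm u}
\allowdisplaybreaks

\begin{document}
\title{\bf Large symmetric flows of a heat-conducting gas with temperature dependent viscosity: global solvability up to the hard-sphere law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spherically and cylindrically symmetric flows of a viscous, heat-conducting ideal gas in a bounded annular domain, including the one-dimensional problem. When the transport coefficients are proportional to $\theta^\alpha$ with $0<\alpha\le\frac12$, all $H^1$ data with positive density and temperature generate a unique global strong solution, which tends to equilibrium exponentially. Nothing is assumed small, and the adiabatic exponent $\gamma>1$ is arbitrary. The endpoint $\alpha=\frac12$ is the hard-sphere gas. The theorem also covers the laws $(1+\theta)^\alpha$ for every $\alpha>0$. For $\theta^\alpha$ with $\alpha>\frac12$, a singularity can form only if the temperature approaches zero, and we exclude this when $\alpha$ is close to $\frac12$ or $\gamma$ is close to $1$.
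\end{abstract}

\section{Introduction}

The density $\rho$, velocity $\bm U$ and temperature $\theta$ of a viscous, heat-conducting ideal polytropic gas satisfy
\begin{equation}\label{ns}
\begin{aligned}
&\rho_t+\operatorname{div}(\rho\bm U)=0,\qquad
\rho(\bm U_t+\bm U\cdot\nabla\bm U)+\nabla P=\operatorname{div}\mathbb S,\\
&c_v\rho(\theta_t+\bm U\cdot\nabla\theta)+P\operatorname{div}\bm U=\operatorname{div}(\kappa\nabla\theta)+\mathbb S:\nabla\bm U,
\end{aligned}
\end{equation}
where $\mathbb S=\mu(\nabla\bm U+\nabla\bm U^{\mathsf T})+\lambda\operatorname{div}\bm U\,\mathbb I$. We normalize the gas constant so that $P=\rho\theta$ and $c_v=1/(\gamma-1)$. The gas fills a domain $\{a<r<b\}\subset\mathbb R^d$, $0<a<b<\infty$, with no-slip, insulated walls. The flow is either spherically symmetric ($d\ge1$, $m=d-1$) or cylindrically symmetric ($d=3$, $m=1$).

Kinetic theory \cite{CC} leads to the laws
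\begin{equation}\label{power}
\mu=\bar\mu\theta^\alpha,\qquad\lambda=\bar\lambda\theta^\alpha,\qquad\kappa=\bar\kappa\theta^\alpha,
\end{equation}
with $\alpha=\frac12$ for hard spheres and $\alpha>\frac12$ for inverse power potentials. We work with a wider class. Let $\mu,\kappa\in C^2(0,\infty)$ be positive, and suppose that
\begin{equation}\label{H1}
\lambda/\mu\ \text{ is constant},\qquad \nu:=2\mu+\lambda>0,\qquad 2\mu+d\lambda\ge0 .
\end{equation}
Suppose also that, for some $K\ge1$ and $0<\delta\le\frac12$,
\begin{gather}
0\le\theta\mu_\theta\le K\mu,\qquad\theta^2|\mu_{\theta\theta}|\le K\mu,\qquad K^{-1}\mu\le\kappa\le K\mu,\qquad\mu(1)\le K,\label{H2}\\
\mu(\theta)\ge K^{-1}\min\{\theta^{1/2},\theta^\delta\}.\label{H3}
\end{gather}
These conditions allow \eqref{power} with $0<\alpha\le\frac12$, and coefficients proportional to $(1+\theta)^\alpha$ with any $\alpha>0$. They also allow zero bulk viscosity, as in a monatomic gas.

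For constant coefficients, global solvability with large data goes back to Kazhikhov and Shelukhin \cite{KS} in one dimension. Symmetric flows were treated by Nikolaev \cite{Ni} and by Frid and Shelukhin \cite{FS}. A temperature dependent conductivity can be admitted as long as the viscosity is constant \cite{JK,PZ}.

When the viscosity depends on the temperature, the known results on strong solutions need a small parameter. Liu, Yang, Zhao and Zou \cite{LYZZ} treated one-dimensional flows with $\gamma-1$ and $\theta_0-1$ small. Wan and Wang \cite{WW} proved the corresponding theorem for symmetric flows, with exponential decay; see also \cite{WWZ}. Their theorem is our starting point. A second group of results, begun by Wang and Zhao \cite{WZ}, allows any $\gamma$ but requires the viscosity exponent to be small in terms of the data. Here we mention Sun, Zhang and Zhao \cite{SZZ} and, for $H^1$ data, Wang and Zhang \cite{WZh}. Li, Lu and Shang \cite{LLS} allow vacuum, but need a high boundary temperature and $\kappa=\bar\kappa\theta^{\alpha_1}$ with $\alpha>2$, $\alpha_1>2\alpha+4$. We know of no earlier result for all data and a fixed $\alpha>0$ in \eqref{power}, even in one dimension.

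We use the mass coordinate $x\in\I=(0,1)$, the total mass being normalized to one. Let $\tau=1/\rho$, and let $\bu=(u,v,w)$ collect the radial, angular and axial velocities, with $v=w=0$ in the spherical case. The radius satisfies $r_t=u$, $r_x=r^{-m}\tau$ and $a\le r\le b$, and we write $f_r=r^mf_x/\tau$. In terms of the stress components, the Lagrangian system of \cite{WW} is
\begin{equation}\label{sys}
\begin{aligned}
&\tau_t=(r^mu)_x,&& u_t=r^m(S_1)_x+\tau G+v^2/r,\\
&(rv)_t=(r^2S_2)_x,\quad w_t=(rS_3)_x,\qquad&& c_v\theta_t=(r^mq)_x+\tau W.
\end{aligned}
\end{equation}
Here $\omega=m\lambda/\nu\in[-1,m]$ is a constant, and
\begin{gather*}
\bm S=(S_1,S_2,S_3)=\Big(\nu\big(u_r+\tfrac{\omega u}r\big)-P,\ \mu r\big(\tfrac vr\big)_r,\ \mu w_r\Big),\qquad q=\kappa\theta_r,\qquad G=2m\mu\big(\tfrac ur\big)_r,\\
W=Q-P\Big(u_r+\frac{mu}r\Big),\qquad Q=\frac{(S_1+P)^2}\nu+\frac{S_2^2+S_3^2}\mu+2m(1+\omega)\mu\frac{u^2}{r^2}.
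\end{gather*}
The initial and boundary conditions are
\begin{equation}\label{ibc}
(\tau,\bu,\theta)|_{t=0}=(\tau_0,\bu_0,\theta_0),\qquad(\bu,\theta_x)|_{x=0,1}=0,
\end{equation}
and we assume
\begin{equation}\label{data}
(\tau_0,\theta_0)\in H^1(\I),\qquad\bu_0\in H^1_0(\I),\qquad\inf\tau_0>0,\qquad\inf\theta_0>0.
\end{equation}
A \emph{strong solution} on $[0,T]$ has $\tau,\theta>0$, $(\tau,\bu,\theta)\in C([0,T];H^1)$ and $(\bu,\theta)\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$. With $\phi(z)=z-\ln z-1$, put
\begin{gather*}
\bar\tau=\int_\I\tau_0\dd x,\qquad\bar\theta=\int_\I\Big(\theta_0+\frac{|\bu_0|^2}{2c_v}\Big)\dd x,\qquad\bar r=\big[a^{m+1}+(m+1)\bar\tau x\big]^{\frac1{m+1}},\\
\mathcal E_0=\int_\I\Big[\phi(\tau_0/\bar\tau)+\tfrac12|\bu_0|^2+c_v\phi(\theta_0)\Big]\dd x .
\end{gather*}

\begin{theorem}\label{thm1}
Assume \eqref{H1}--\eqref{H3}, and let $\gamma>1$. For all data satisfying \eqref{data}, the problem \eqref{sys}--\eqref{ibc} has a unique global strong solution. There are constants $C,c>0$, depending on the data but not on $t$, such that $C^{-1}\le\tau,\theta\le C$ and
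\begin{equation}\label{decay}
\|(\tau-\bar\tau,\bu,\theta-\bar\theta)(t)\|_{H^1}+\|r(t)-\bar r\|_{H^2}\le Ce^{-ct}\qquad(t\ge0).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{power} with $\alpha>\frac12$, \eqref{H1} and \eqref{data}. Let $\mathcal E_0\le\Pi_0$ and $\theta_0\ge V_0^{-1}$. The conclusions of Theorem \ref{thm1} hold in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\theta$ is bounded away from zero on the maximal interval of existence;
\item[\rm(ii)] $\alpha\le\frac12+\epsilon_0$, where $\epsilon_0=\epsilon_0(\gamma,\Pi_0,V_0)>0$;
\item[\rm(iii)] $\gamma-1\le\epsilon_1$, where $\epsilon_1=\epsilon_1(\alpha,\Pi_0,V_0)>0$.
\end{enumerate}
The thresholds also depend on the domain and on $\bar\mu,\bar\lambda,\bar\kappa$.
\end{theorem}

\begin{remark}
Under \eqref{H1}--\eqref{H3}, Theorem \ref{thm1} removes the smallness of both $\gamma-1$ and $\theta_0-1$ from \cite{WW}, and it lowers the regularity of the data from $H^3$ to $H^1$. For the remaining power laws, Theorem \ref{thm2}(iii) gives global existence and decay with a threshold that involves no derivative of the data. The theorem of \cite{WW} admits general smooth coefficients, and \cite{SZZ,WZh} admit different exponents in $\mu$ and $\kappa$. We do not cover those cases.
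\end{remark}

\begin{remark}
We do not settle the case of arbitrary data and arbitrary $\gamma$ for \eqref{power} with $\alpha>\frac12$. The exponent $\frac12$ is critical for our argument. The mass within one mean free path is of order $\mu(\theta)/\sqrt\theta$, while the entropy bounds the mass of $\{\theta<\Theta\}$ only by $C/|\ln\Theta|$. As $\Theta\to0$, the second quantity is the smaller one precisely when $\alpha\le\frac12$.
\end{remark}

We now describe the proof. As in \cite{KS}, the specific volume is determined by the time integral of $S_1/\nu$ along a particle path. If $\nu$ is constant, the momentum equation computes this integral. Earlier work treats the variation of $\nu(\theta)$ as a small perturbation. We replace that step by three arguments.
\begin{enumerate}
\item A two-point functional controls weighted space-time integrals of $S_1/\nu$ without any bound on the density. It is a nonlinear, localized version of the functional introduced by Bony \cite{Bo} for one-dimensional kinetic models. Combined with De Giorgi's iteration, it bounds the temperature from below.
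\item A trace estimate controls $\int S_1/\nu\dd t$ along each path, again for an arbitrary density. It telescopes over dyadic scales, as in a paraproduct, and loses a logarithm on source terms. Jensen's inequality, used as by Brezis and Merle \cite{BM}, turns this into $L^p$ bounds for $\tau^{\pm1}$. A second application, to the conserved variables, gives pointwise bounds.
\item The upper bound for the temperature follows by intrinsic rescaling, in the spirit of \cite{DB}.
\end{enumerate}

Section \ref{sec2} contains the a priori estimates. Section \ref{sec3} proves the two theorems.

\bigskip\noindent{\bf Notations.}
We write $\mathrm dy=\tau\dd x$ and $f_y=f_x/\tau$. The norms of $L^2(\I,\mathrm dx)$, $L^2(\I,\mathrm dy)$ and $L^\infty(\I)$ are $\|\cdot\|$, $\|\cdot\|_y$ and $\|\cdot\|_\infty$. Other $L^p$ norms and the measure $|\cdot|$ refer to $\mathrm dx$. A space integral without a domain is taken over $\I$. Note that $\int\mathrm dy=\bar\tau$ depends only on $a,b,m$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$.

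\section{A priori estimates}\label{sec2}

Assume \eqref{H1}--\eqref{H3}, and consider the strong solution on its maximal interval $[0,T_*)$, $T_*\le\infty$; see Proposition \ref{local}. In Subsections \ref{s1}--\ref{s3}, constants depend only on $m,a,b,\lambda/\mu,K,\delta$ and on upper bounds for $\gamma$ and $\mathcal E_0$. Afterwards they may depend on the solution, but never on the time or on the position.

We extend $\tau,\theta,r,\bm S$ evenly and $\bu,q$ oddly to $2$-periodic functions of $x\in\mathbb R$. By \eqref{ibc}, an equation $Z_t=j_x+g$ for a velocity component or for the temperature remains valid on $\mathbb R$, once $g$ is extended with the parity of $Z$. The function $y=\int_0^x\tau$ satisfies $y_t=r^mu$ and increases by $2\bar\tau$ over a period.

We use four standard facts.
\begin{enumerate}
\item[(F1)] If $Y_j\ge0$, $Y_{j+1}\le C^{j+1}Y_j^{1+\epsilon}$, and $Y_0$ is small in terms of $C$ and $\epsilon>0$, then $Y_j\to0$ \cite[Ch.~II]{LSU}.
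\item[(F2)] Let $f\ge0$ be bounded, with $f(k_2)\le\frac12f(k_1)+A(k_2-k_1)^{-n}$ for $k\le k_1<k_2\le k'$. Then $f(k')\le C_nA(k'-k)^{-n}$ \cite[Ch.~V]{Gi}.
\item[(F3)] Bounded weak solutions of $z_t=(\mathsf az_x+\mathsf b_1)_x+\mathsf b_2z_x+\mathsf b_3$, with $\mathsf a\asymp1$ and bounded $\mathsf b_i$, satisfy interior H\"older estimates that depend only on these bounds \cite[Ch.~III]{LSU}.
\item[(F4)] For measurable $\mathsf a\asymp1$, the fundamental solution of $\partial_t-\partial_x(\mathsf a\partial_x)$ has Gaussian upper and lower bounds \cite{Ar}.
\end{enumerate}

\subsection{Basic energy estimate}\label{s1}

Define
\[
\sd=\frac Q\theta+\frac{\kappa\theta_r^2}{\theta^2},\qquad D_n=\int\theta^n\sd\dd y,\qquad D=D_0,\qquad\tilde\bu=(r^\omega u,\,v/r,\,w).
\]
Let $\ssf$ be obtained from $\sd$ by replacing $S_1+P$ in $Q$ with $S_1$. Since $u_r+mu/r=(S_1+P)/\nu+(m-\omega)u/r$, the definitions give
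\begin{gather}
\frac W\theta=\ssf-\frac{\kappa\theta_r^2}{\theta^2}+\rho\Big[\frac{S_1}\nu-(m-\omega)\frac ur\Big],\qquad\frac{|W|}\theta\lesssim\sqrt{\ssf\sd}+\rho|u|,\label{W}\\
|W-Q|\le\tfrac12Q+C\big(P^2/\mu+P|u|\big),\qquad|\sqrt\ssf-\sqrt\sd|\lesssim\rho\sqrt{\theta/\mu},\qquad|G|\lesssim\sqrt{\mu\theta\sd},\label{sd}\\
\frac{|\bm S|}{\sqrt\theta}+\frac{|q|}\theta\lesssim\sqrt{\mu\ssf},\qquad\frac{|\tilde\bu_y|}{\sqrt\theta}+\frac{|\theta_y|}\theta\lesssim\sqrt{\sd/\mu},\qquad|\bu_y|\lesssim|\tilde\bu_y|+|\bu|.\label{flux}
\end{gather}
We shall also use two consequences of \eqref{sys}. With $\hat u=r^{-m}u$,
\begin{equation}\label{hat}
\hat u_t=(S_1)_x+\tau\hat f,\quad|\hat f|\lesssim\sqrt{\mu\theta\sd}+\rho|\bu|^2,\qquad\big(\tfrac12|\bu|^2\big)_t=(r^m\bu\cdot\bm S)_x-\tau W.
\end{equation}
In particular, $E=c_v\theta+\frac12|\bu|^2$ satisfies $E_t=(r^m(q+\bu\cdot\bm S))_x$.

\begin{lemma}\label{basic}
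We have
\[
\sup_t\int\big(|\bu|^2+c_v\phi(\theta)\big)\dd x+\int_0^{T_*}D\dd t\lesssim1,\qquad\int\theta\dd x\asymp1.
\]
There is $\delta_0>0$ such that $\frac12\le\theta/\int\theta\dd x\le2$ whenever $D(t)\le\delta_0$. Moreover, for $n\ge0$,
\begin{equation}\label{sup}
\|\theta\|_\infty^n\,\mu(\|\theta\|_\infty)\le C_n\Big(1+\int\theta^{n-2}\kappa\theta_r^2\dd y\Big).
\end{equation}
\end{lemma}
\begin{proof}
The system gives $\ddt\int[\phi(\tau/\bar\tau)+\frac12|\bu|^2+c_v\phi(\theta)]\dd x=-D$. Jensen's inequality then bounds $\int\theta\dd x$ above and below. At each time $\theta$ attains its mean. If $\theta(t,\cdot)$ takes all values in $[\Theta/2,\Theta]$, then \eqref{H2} gives
\[
\Theta^n\mu(\Theta)\le C_n\Big(\int\theta^{n/2-1}\sqrt\kappa\,|\theta_y|\dd y\Big)^2\le C_n\int\theta^{n-2}\kappa\theta_r^2\dd y.
\]
This proves the last two assertions.
\end{proof}

Set $\beta=1-\delta/2$ and $\varphi=\sqrt{\theta/\mu}\,\min\{\sqrt\ssf,\sqrt\sd\}$, and define
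\[
N^2=1+D+\int\theta^\beta\ssf\dd y,\qquad\V=\sqrt D+\|\varphi\|_y+\|\bu\|_\infty.
\]
By \eqref{sd}--\eqref{sup} and \eqref{H3},
\begin{equation}\label{phi}
|(\sqrt\theta)_y|+|(v/r)_y|\lesssim\varphi,\qquad|\tilde\bu_y|\lesssim\varphi+\rho\theta/\mu,\qquad\|\theta\|_\infty\lesssim N^2.
\end{equation}
For $L\ge1$ we have $\theta/\mu\le C_L$ on $\{\theta\le L\}$. On $\{\theta>L\}$ we have $\theta/\mu\lesssim L^{-\delta/2}\theta^\beta$, and $\int_{\theta>L}\theta/\mu\dd x\lesssim L^{-\delta}$. Split $\|\varphi\|_y$ and $\|\bu\|_\infty\lesssim\int|\tilde\bu_y|\dd y$ accordingly. This yields
\begin{equation}\label{small}
\V\le\epsilon N+C_\epsilon\sqrt D\qquad\text{for every }\epsilon>0.
\end{equation}

\subsection{An interaction estimate}\label{s2}

In this subsection and the next, a prime denotes evaluation at a second point $x'$. Given $0<\ell\le1$, double integrals are taken over $\{0<x<2,\ |y'-y|<\ell\}$. Put $h=rv$ and $Z=(u,h,\theta,r)$. Let $F$ be the odd extension of $v^2/r=h^2/r^3$. Fix an even function $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$.

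\begin{lemma}\label{inter}
Let $B(t,Z,Z')=-B(t,Z',Z)$ be $C^1$, and $C^2$ in $(Z,Z')$. Suppose that $\nabla_{Z'}B(t,Z,Z)=(r^{-m}\psi/\nu,0,0,0)$, where $\psi=\psi(t,\theta)$. Suppose also that, along the solution,
\[
|\partial^i_{(u',h')}\partial^j_{\theta'}\partial^k_{r'}B|\le\mathsf b\,\theta'^{-i/2-j}\qquad(i+j+k\le2),
\]
where $\mathsf b(t,x,x')$ is symmetric in $x,x'$. Then
\[
4\int\frac{\psi S_1}\nu\dd x=-\frac{\mathrm d\mathcal B}{\mathrm dt}+\mathcal R,\qquad|\mathcal B|\le\iint\mathsf b\dd x'\dd x,
\]
and
\begin{align*}
|\mathcal R|\lesssim{}&\iint\mathsf b\Big[\sqrt{\ssf'\sd'}+\sqrt{\mu'\ssf'}\Big(\frac1\ell+\frac{|\bu'|}{\sqrt{\theta'}}\Big)\Big]\dd y'\dd x\\
&+\iint\Big[\mathsf b\Big(\sqrt{\theta'}+|u'|+\frac{|y_t'-y_t|}\ell\Big)+|\partial_tB|+|F\partial_uB+F'\partial_{u'}B|\Big]\dd x'\dd x.
\end{align*}
\end{lemma}
\begin{proof}
We have $Z_t=\mathsf j_x+\mathsf g+(F,0,0,0)$, where on $\I$
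\[
\mathsf j=(r^mS_1,\,r^2S_2,\,r^mq/c_v,\,0),\qquad\mathsf g=\big(\tau(G-mS_1/r),\,0,\,\tau W/c_v,\,u\big).
\]
In the norm $|\xi|_\theta=\theta^{-1/2}(|\xi_1|+|\xi_2|)+\theta^{-1}|\xi_3|+|\xi_4|$, the bounds \eqref{W}--\eqref{flux} give
\[
|\mathsf j|_\theta\lesssim\sqrt{\mu\ssf},\qquad|Z_y|_\theta\lesssim\sqrt{\sd/\mu}+\frac{|\bu|}{\sqrt\theta}+1,\qquad|\mathsf g|_\theta\lesssim\tau\big(\sqrt{\mu\ssf}+\sqrt{\ssf\sd}\big)+\sqrt\theta+|u|.
\]
Let $\mathcal K(s)=\frac12\operatorname{sgn}(s)(1-|s|/\ell)_+$ and $\mathcal B=\iint\mathcal K(y'-y)B\dd x'\dd x$. The integrand is symmetric, and the sign of $y'-y$ does not depend on time. Hence
\[
\frac{\mathrm d\mathcal B}{\mathrm dt}=\iint\Big\{\mathcal K\big[\partial_tB+F\partial_uB+F'\partial_{u'}B+2\nabla_{Z'}B\cdot(\mathsf j_x'+\mathsf g')\big]-\frac{y_t'-y_t}{2\ell}B\Big\}\dd x'\dd x.
\]
The kernel jumps by $1$ at the origin, so integration by parts gives
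\[
\int_{\mathbb R}\mathcal K\,\nabla_{Z'}B\cdot\mathsf j_x'\dd x'=-\frac{\psi S_1}\nu(x)+\int_{|y'-y|<\ell}\Big(\frac{\nabla_{Z'}B\cdot\mathsf j'}{2\ell}-\mathcal K\,\nabla^2_{Z'}B[Z_y',\mathsf j']\Big)\dd y'.
\]
The three bounds above now give the estimate for $\mathcal R$.
\end{proof}

\begin{lemma}\label{hot}
For $0\le s<t<T_*$ and every $\epsilon>0$,
\begin{equation}\label{N}
\int_s^tN^2\lesssim1+t-s,\qquad\int_s^t\V N\le\epsilon(1+t-s)+C_\epsilon\int_s^tD.
\end{equation}
\end{lemma}
\begin{proof}
Multiply the temperature equation by $\theta^{\beta-1}$ and use \eqref{W}:
\begin{equation}\label{hot1}
(1-\beta)\int\theta^\beta\ssf\dd y\le\frac{c_v}\beta\ddt\int\theta^\beta\dd x-\int\frac{\theta^\beta S_1}\nu\dd x+C\|u\|_\infty.
\end{equation}
Since $\theta^\beta=1+\beta(\theta-1)+O(\phi(\theta))$ and $\int E\dd x$ is conserved, the increments of $c_v\int\theta^\beta\dd x$ are bounded.

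Apply Lemma \ref{inter} with $\ell=1$, $\psi=\theta^\beta$, $\Phi=(r^{-m}\psi/\nu)^{1/2}$ and
\[
B=\Phi\Phi'(u'-u)\,\chi\Big(\frac{u'-u}{(\theta\theta')^{1/4}}\Big)\chi\Big(\ln\frac{\theta'}\theta\Big).
\]
We may take $\mathsf b\asymp\theta'^{\beta+1/2}/\mu'$ where $|\ln(\theta'/\theta)|\le1$, and $\mathsf b=0$ elsewhere. By Chebyshev's inequality, integration of $\mathsf b$ in $x$ gives at most $C\mathsf a(\theta')$, where
\[
\mathsf a(\theta)=\frac{\theta^{\beta+1/2}}{(1+\theta)\mu(\theta)}.
\]
Since $\frac34\le\beta<1$, condition \eqref{H3} gives
\[
\mathsf a\lesssim\min\{\theta^{1/2},\theta^{\beta/2}\},\qquad\mathsf a\sqrt\mu\,(1+\theta^{-1/2})\lesssim\theta^{\beta/2}.
\]
Thus $|\mathcal B|\lesssim1$, and the first double integral in $\mathcal R$ is $O(N(1+\V))$. The terms containing $F$ are $O(\|v\|^2)=O(1)$, and the remaining ones are $O(1+\|u\|_\infty)$.

Integrating \eqref{hot1}, we obtain $\int_s^tN^2\lesssim1+\int_s^tN(1+\V)$. Both assertions now follow from \eqref{small} and Young's inequality.
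\end{proof}

\subsection{Lower bound for the temperature}\label{s3}

\begin{lemma}\label{cold}
There is a constant $C_1$ with the following property. If
\[
0<\Theta_0\le\min\Big\{\tfrac12,\ \inf\theta_0,\ \tfrac12\inf_t\int\theta\dd x\Big\}\qquad\text{and}\qquad c_v\phi(\Theta_0)\ge C_1,
\]
then $\theta\ge\Theta_0e^{-1-C_1/c_v}$ on $[0,T_*)\times\I$. In particular, $\theta\ge\theta_*>0$, where $\theta_*$ depends only on a lower bound for $\theta_0$ and on the quantities listed at the start of this section.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}, there is $L\lesssim1$ such that every time interval of length $L$ contains a time at which $D\le\delta_0$. At such a time $\theta\ge\Theta_0$. It therefore suffices to work on an interval $[t_0,t_1]$ of length at most $L$, with $\theta(t_0)\ge\Theta_0$. Put
\[
\Theta(t)=\Theta_0\exp\Big(-\frac{m-\omega}{a\,c_v}\int_{t_0}^t\|u\|_\infty\Big),\qquad z=\ln\frac{\Theta(t)}\theta.
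\]
By \eqref{N}, $\Theta_0e^{-C/c_v}\le\Theta\le\Theta_0$. We show that $z\le2$ on $[t_0,t_1]$ implies $z\le1$ there. The lemma then follows by continuity.

For $0\le k\le1$, define
\[
\mathfrak m(k)=\sup_{[t_0,t_1]}|\{x\in\I:z>k\}|,\qquad\mathfrak S(k)=\int_{t_0}^{t_1}\!\!\int_{z>k}\ssf\dd y\dd t.
\]
Given $0\le k_1<k_2\le1$, choose a smooth nondecreasing $\zeta(z)$ that equals $0$ for $z\le k_1$ and $1$ for $z\ge\frac12(k_1+k_2)$, with the natural derivative bounds. Let $\Psi(z)=\int_{k_1}^z\zeta^2$. Multiply the temperature equation by $-\zeta^2/\theta$. The decrease of $\Theta$ compensates the term containing $u/r$ in \eqref{W}, and therefore
\begin{equation}\label{cold1}
c_v\ddt\int\Psi(z)\dd x+\int\zeta^2\ssf\dd y\le-\int\frac{\zeta^2S_1}\nu\dd x.
\end{equation}

Apply Lemma \ref{inter} with $\ell=\sqrt{\Theta_0}$, $\psi=\zeta^2$, $\Phi=\zeta(r^m\nu)^{-1/2}$ and
\[
B=\Phi\Phi'(u'-u)\,\chi\Big(\frac{u'-u}\ell\Big)\chi\Big(\frac{h'-h}\ell\Big).
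\]
On $\{z>0\}$ we have $\theta\asymp\ell^2$ and $\mu\asymp\mu(\Theta_0)$. Hence we may take
\[
\mathsf b=\frac C{(k_2-k_1)^2}\,\frac\ell{\mu(\Theta_0)}\,\mathbf 1_{z>k_1}\mathbf 1_{z'>k_1},\qquad\text{where}\quad\frac\ell{\mu(\Theta_0)}\le K\ \text{ by \eqref{H3}}.
\]
The $y'$-integration is over a length $2\ell$. By the Cauchy--Schwarz inequality, the first double integral in $\mathcal R$ is thus at most
\[
C(k_2-k_1)^{-2}\,\mathfrak m(k_1)\,N\Big(\int_{z>k_1}\ssf\dd y\Big)^{1/2}.
\]

For the second double integral, we only need pairs with $|u'-u|,\,|h'-h|,\,|y'-y|\le\ell$. For them $|r'-r|\lesssim\ell$ and $|y_t'-y_t|\lesssim\ell N$. We also have $|\partial_tB|\lesssim\mathsf bN$ and
\[
|F\partial_uB+F'\partial_{u'}B|\lesssim\mathsf b\,|F'-F|/\ell.
\]
If no wall separates $x$ from $x'$, then $|F'-F|\lesssim\ell(\|v\|_\infty+\|v\|_\infty^2)$. Otherwise both points lie within $y$-distance $\ell$ of a zero of $v$, and $|F|+|F'|\lesssim\ell\|v_y\|_y^2$. In both cases $|F'-F|\lesssim\ell N^2$, by \eqref{phi} and \eqref{small}. So this double integral is at most $C(k_2-k_1)^{-2}\mathfrak m(k_1)^2N^2$, and so is $|\mathcal B|$.

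Integrate \eqref{cold1} in time and use \eqref{N} and Young's inequality. We find
\[
\mathfrak m(k_2)+\mathfrak S(k_2)\le\tfrac12\mathfrak S(k_1)+C(k_2-k_1)^{-6}\mathfrak m(k_1)^2.
\]
Since $\mathfrak m$ is nonincreasing, (F2) yields $\mathfrak m(k_2)\lesssim(k_2-k_1)^{-6}\mathfrak m(k_1)^2$. Finally, $\mathfrak m(0)\le\mathcal E_0/(c_v\phi(\Theta_0))$. If $C_1$ is large, (F1) with the levels $1-2^{-j}$ gives $\mathfrak m(1)=0$.
\end{proof}

From now on $\theta\ge\theta_*$, and hence $\mu\gtrsim\theta^\delta\gtrsim1$.

\subsection{A trace estimate}

Fix $x_0\in\I$ and write $y_0=y(t,x_0)$. For $j\ge0$, let
\[
\ell_j=2^{1-j}\bar\tau,\qquad I_j=\{x:|y-y_0|<\ell_j\},\qquad\Lambda=\sum_{j\ge0}\mathbf 1_{I_j}\lesssim1+\ln_+\frac1{|y-y_0|}.
\]
Let $o_j(\cdot)$ denote the oscillation on $I_j$, and let $\langle\cdot\rangle$ denote the $\mathrm dy$-mean over a period. In this subsection norms are taken over a period, and integrals containing $\Lambda$ are always taken over $I_0$. Splitting $I_j$ into dyadic rings gives Hardy's inequality
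\begin{equation}\label{hardy}
\sum_j\ell_j^{-1}\Big(\int_{I_j}|g|\dd y\Big)^2\lesssim\|g\|_y^2\qquad\text{for periodic }g.
\end{equation}

\begin{lemma}\label{trace}
Let $A,V\in C_tH^1$ be periodic and vector valued, with $|A|\lesssim1$. Suppose that
\[
A_t=J_x+\tau f,\qquad V_t=\tilde J_x+\tau\tilde f,
\]
where $J,\tilde J\in L^2_tH^1$ are periodic and $f,\tilde f\in L^2_tL^2$. Let $\Gamma$ be a $C^1$ map with $|\Gamma|+|\nabla\Gamma|\lesssim1$ on the convex hull of the range of $V$. Then
\begin{multline*}
\Big|\int_s^t\big[(\Gamma(V)\cdot J)(x_0)-\langle\Gamma(V)\cdot J\rangle\big]\Big|\lesssim\sup_{[s,t]}\mathcal M\\
+\int_s^t\Big[\|V_y\|_y\|J\|_y+\|A_y\|_y\|\tilde J\|_y+\|u\|_\infty\|A\|+\mathcal F+\int\big(|f|+o_0(A)|\tilde f|\big)\Lambda\dd y\Big],
\end{multline*}
where
\[
\mathcal M=\min\big\{1+\|V\|,\ \|A\|(1+\|V\|_\infty)\big\},\qquad\mathcal F=\sum_j\frac{|I_j|}{\ell_j}\,o_j(A)\,o_j(V)\,o_j(y_t).
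\]
The constant does not depend on $\tau$ or $x_0$.
\end{lemma}
\begin{proof}
Let $\chi_j=(1-|y-y_0|/\ell_j)_+$, so that $|\partial_t\chi_j|\le o_j(y_t)/\ell_j$. Write $\int^\pm$ for the integral over $\pm(x-x_0)>0$, and define
\[
M_j^\pm=\int^\pm\chi_j\dd x,\qquad A_j^\pm=\int^\pm\chi_jA\dd x,\qquad J_j^\pm=\frac1{\ell_j}\int^\pm\mathbf 1_{I_j}J\dd y.
\]
Define $\tilde J_j^\pm$ in the same way. Put $M_j=M_j^++M_j^-$ and $p_j=M_j^+/M_j$. Let $A_j,V_j$ be the means of $A,V$ with respect to $\chi_j\dd x$. Finally, set
\[
\phi_j=p_jA_j^--(1-p_j)A_j^+,\qquad\bar J_j=p_jJ_j^-+(1-p_j)J_j^+.
\]
The weights are chosen so that $\phi_j$ is unchanged when a constant is added to $A$. Consequently
\begin{equation}\label{tr1}
|\phi_j|\le M_j\,o_j(A),\qquad|\phi_j|\lesssim\min\{M_j,\ M_j^{1/2}\|A\|\}.
\end{equation}

A dot denotes the time derivative. Integration by parts gives
\[
\dot A_j^\pm=\pm\big(J_j^\pm-J(x_0)\big)+\int^\pm\chi_jf\dd y+\int^\pm\dot\chi_jA\dd x.
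\]
Since $M_j\dot p_j=(1-p_j)\dot M_j^+-p_j\dot M_j^-$, it follows that
\begin{equation}\label{tr2}
J(x_0)=\bar J_j+\dot\phi_j+e_j,\qquad|e_j|\le\int_{I_j}|f|\dd y+\int_{I_j}|\dot\chi_j||A-A_j|\dd x.
\end{equation}
In the same way,
\begin{equation}\label{tr3}
M_j\dot V_j=\tilde J_j^+-\tilde J_j^-+\int_{I_j}\chi_j\tilde f\dd y+\int_{I_j}\dot\chi_j(V-V_j)\dd x.
\end{equation}

Let $\Delta_0=\Gamma(V_0)$ and $\Delta_j=\Gamma(V_j)-\Gamma(V_{j-1})$ for $j\ge1$. By \eqref{tr2},
\begin{equation}\label{tr4}
\Gamma(V_n)\cdot J(x_0)=\ddt\sum_{j=0}^n\Delta_j\cdot\phi_j+\sum_{j=0}^n\big(\Delta_j\cdot\bar J_j+\Delta_j\cdot e_j-\dot\Delta_j\cdot\phi_j\big).
\end{equation}
We estimate the terms on the right uniformly in $n$.

For $j=0$ we have $\bar J_0=\langle J\rangle$ and $M_0\asymp1$. Thus
\[
|\Delta_0\cdot\bar J_0-\langle\Gamma(V)\cdot J\rangle|\lesssim\|V_y\|_y\|J\|_y,\qquad|e_0|\lesssim\int_{I_0}|f|\dd y+\|u\|_\infty\|A\|.
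\]
For $j\ge1$ we have $|\Delta_j|\lesssim\min\{1,o_{j-1}(V)\}$. So \eqref{hardy} and \eqref{tr2} give
\[
\sum_{j\ge1}|\Delta_j||\bar J_j|\lesssim\|V_y\|_y\|J\|_y,\qquad\sum_{j\ge1}|\Delta_j||e_j|\lesssim\int|f|\Lambda\dd y+\mathcal F.
\]
Both $M_j$ and $o_j(A)$ are nonincreasing in $j$. Hence \eqref{tr1}, \eqref{tr3} and \eqref{hardy} give
\[
\sum_j|\dot\Delta_j||\phi_j|\lesssim\sum_jo_j(A)M_j|\dot V_j|\lesssim\|A_y\|_y\|\tilde J\|_y+o_0(A)\int|\tilde f|\Lambda\dd y+\mathcal F.
\]

It remains to bound $\sum_j|\Delta_j||\phi_j|$. Since $\chi_{j-1}\ge\chi_j$, we have
\begin{align*}
M_j|V_j-V_{j-1}|&\lesssim\int_{I_0}(\chi_{j-1}-\chi_j)|V|\dd x+(M_{j-1}-M_j)M_{j-1}^{-1/2}\|V\|,\\
|V_j-V_{j-1}|&\le2\|V\|_\infty(M_{j-1}-M_j)/M_{j-1}.
\end{align*}
Moreover, $\sum_j(M_{j-1}-M_j)M_{j-1}^{-1/2}\le2M_0^{1/2}$. Together with \eqref{tr1}, these bounds give $\sum_j|\Delta_j||\phi_j|\lesssim\mathcal M$. Integrate \eqref{tr4} in time and let $n\to\infty$. Then $V_n\to V(x_0)$, and dominated convergence completes the proof.
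\end{proof}

\subsection{Pointwise bounds for the specific volume}

Let $\hat\tau=r^{\omega-m}\tau$ and $I(s,t)=\int_s^t(S_1/\nu)(x_0)$. Since $(\ln\hat\tau)_t=(S_1+P)/\nu$, at the point $x_0$ we have
\begin{equation}\label{rep}
\hat\tau(t)=\hat\tau(t_0)e^{I(t_0,t)}+\int_{t_0}^te^{I(s,t)}\Big(\frac{r^{\omega-m}\theta}\nu\Big)(s)\dd s.
\end{equation}
As $\int(u_r+mu/r)\dd y=0$, we also have
\[
\langle S_1/\nu\rangle=-\pi(t)+O(\|u\|_\infty),\qquad\pi(t):=\frac1{\bar\tau}\int\frac\theta\nu\dd x\lesssim1.
\]
Whenever $D\le\delta_0$, both $\theta/\nu$ and $\pi$ are bounded below. Hence $\int_s^t\pi\ge2c_0(t-s)-C$ for some $c_0>0$. Define
\[
\mathcal Z(s,t)=\Big|I(s,t)+\int_s^t\pi\Big|.
\]
Take $t_0$ so close to $T_*$ that either $T_*-t_0\le1$ or $\int_{t_0}^{T_*}D\le\delta_0/2$. For $t\ge t_0$, formula \eqref{rep} gives
\begin{equation}\label{LU}
\rho(t,x_0)\le C_{t_0}\sup_{\max\{t_0,t-1\}\le s\le t}e^{\mathcal Z(s,t)},\qquad\tau(t,x_0)\le C_{t_0}\sup_{t_0\le s\le t}e^{\mathcal Z(s,t)-c_0(t-s)}.
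\end{equation}
For the first bound, keep the first term of \eqref{rep} if $t\le t_0+1$. Otherwise keep the times $s\in[t-1,t]$ with $D(s)\le\delta_0$, which have measure at least $\frac12$. For the second bound, use $\theta/\nu\lesssim N^2$ and \eqref{N}.

\begin{lemma}\label{Lp}
For every $p<\infty$ we have $\sup_t\|(\tau,\rho)(t)\|_{L^p}<\infty$. Moreover, $\int_0^{T_*}D_\beta\dd t<\infty$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Choose a real $\eta\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\eta(\cdot-k)^2=1$. Define
\[
A_k=\Big(\frac{\nu(e^k)}{\nu(\theta)}\Big)^{1/2}\eta(\ln\theta-k)\exp\big(\mathrm ie^{-k/2}\hat u\big)\in\mathbb C=\mathbb R^2,\qquad c_k=\frac{e^{k/2}}{\nu(e^k)}.
\]
Only indices $k\ge\ln\theta_*-1$ occur, and only finitely many on a compact time interval. We have $(A_k)_t=(J_k)_x+\tau f_k$, where
\begin{align*}
J_k&=\partial_{\hat u}A_k\,S_1+\partial_\theta A_k\,r^mq/c_v,\\
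f_k&=\partial_{\hat u}A_k\,\hat f+\partial_\theta A_k\,W/c_v-\nabla^2A_k\big[(\hat u_y,\theta_y),(S_1,r^mq/c_v)\big].
\end{align*}
The vector $\partial_\theta A_k$ is orthogonal to $\mathrm iA_k$. Therefore
\[
\sum_kc_k\,(\mathrm iA_k)\cdot J_k=S_1/\nu.
\]
We apply Lemma \ref{trace} with $A=V=A_k$ and $\Gamma(V)=\mathrm iV$, multiply by $c_k$, and sum over $k$.

The function $A_k$ is supported where $\theta\asymp e^k$, and $|\partial_{\hat u}^i\partial_\theta^jA_k|\lesssim\theta^{-i/2-j}$. Since $\|A_k\|\lesssim e^{-k/2}$ and $c_k\lesssim e^{(1/2-\delta)k}$, we have $\sum_kc_k\|A_k\|\lesssim1$. By \eqref{flux},
\[
\sum_k|(A_k)_y|\lesssim\sqrt\sd+|u|,\qquad\sum_kc_k|J_k|\lesssim\sqrt{\theta\ssf/\mu}\lesssim\theta^{\beta/2}\sqrt\ssf.
\]
Hence $\sum_kc_k\|(A_k)_y\|_y\|J_k\|_y\lesssim\V N$.

Next we bound the terms $\mathcal F=\mathcal F_k$. Since $|I_j|\min_{I_j}\sqrt\theta\lesssim1$, every $k$ for which $A_k$ does not vanish identically on $I_j$ satisfies $|I_j|c_k\lesssim e^{-\delta k}(1+o_j(\sqrt\theta))$. By \eqref{phi},
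\[
o_j(\sqrt\theta)+o_j(y_t)\lesssim1+g_j,\qquad\sum_ke^{-\delta k}o_j(A_k)^2\lesssim\min\{1,g_j^2\},
\]
where $g_j=\int_{I_j}(\sqrt\sd+\varphi+|u|)\dd y$. So \eqref{hardy} gives $\sum_kc_k\mathcal F_k\lesssim\sum_jg_j^2/\ell_j\lesssim\V^2$.

Finally, by \eqref{W}--\eqref{hat}, the sum $\sum_kc_k|f_k|$ is bounded by a multiple of
\[
f_*=\theta^{1/2-\delta}\sqrt{\ssf\sd}+\sqrt\ssf\,|u|+\sqrt{\theta\sd}+\rho|\bu|^2+\rho\sqrt\theta\,|u|.
\]
Using $\|\theta\|_\infty\lesssim N^2$, we arrive at
\begin{equation}\label{Z1}
\mathcal Z(s,t)\le C+C\int_s^t\Big(\V N+\int f_*\Lambda\dd y\Big),\qquad\int f_*\dd y\lesssim\V N.
\end{equation}

\emph{Step 2.} Let $g\ge0$ be even and periodic, and let $C'>0$. If $\int_{t_1}^t\!\int g\dd y\dd s$ is small enough in terms of $C'$, then Jensen's inequality gives
\begin{equation}\label{jensen}
\int_\I\exp\Big(C'\!\int_{t_1}^t\!\int g\Lambda\dd y\dd s\Big)\dd x_0\lesssim\sup_{s,y}\int\big(1+|y-y_0|^{-1/4}\big)\rho\dd y_0\lesssim\sup_{t_1\le s\le t}\|\rho(s)\|_y.
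\end{equation}
Fix $p\ge1$. By \eqref{N}, we can choose $t_0$ so that $\int\V N\dd t$ is as small as we like on every subinterval of $[t_0,T_*)$ of length at most one. Let $X=\sup_{[t_0,t]}\int\rho^p\dd x$. Since $\|\rho\|_y^2=\int\rho\dd x$, the estimates \eqref{LU}, \eqref{Z1} and \eqref{jensen} give $X\lesssim X^{1/(2p)}$. Hence $\rho$ is bounded in $L^p$ for all $p<\infty$. In particular,
\begin{equation}\label{rho}
\|\rho\Lambda\|_y\lesssim1,\qquad\int\rho\theta^{1-\delta}\dd x\lesssim1.
\end{equation}

\emph{Step 3.} Choose $L$ such that $\theta\le L$ whenever $D\le\delta_0$. Let $\zeta(\theta)$ increase smoothly from $0$ at $L$ to $1$ at $2L$. Multiply the temperature equation by $\Psi_\theta=\zeta\theta^{\beta-1}$, where $\Psi(L)=0$. By \eqref{sd} and \eqref{rho},
\[
cD_\beta\le c_v\ddt\int\Psi\dd x+CD+C\,\mathbf 1_{D>\delta_0}\|\theta\|_\infty^\beta.
\]
By \eqref{sup}, $\|\theta\|_\infty^{\beta+\delta}\lesssim1+D_\beta$. The last term is therefore at most $\frac c2D_\beta+CD$. Since $\int\Psi\dd x\lesssim1$, we conclude that $D_\beta\in L^1(0,T_*)$.

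\emph{Step 4.} By \eqref{sd},
\[
\theta^{1/2-\delta}\sqrt{\ssf\sd}\lesssim\theta^\beta\sd+\|\theta\|_\infty^{1/2}\rho\,\theta^{\beta/2}\sqrt\sd.
\]
With \eqref{rho}, this gives $\int f_*\Lambda\dd y\lesssim\int\theta^\beta\sd\,\Lambda\dd y+(\V+\sqrt{D_\beta})N$. Then \eqref{Z1}, \eqref{N} and Step 3 yield
\[
\mathcal Z(s,t)\le C+c_0(t-s)+C\int_s^t\!\int\theta^\beta\sd\,\Lambda\dd y.
\]
Given $p$, choose $t_0$ so that $\int_{t_0}^{T_*}D_\beta$ is small. Then \eqref{LU} and \eqref{jensen} bound $\tau$ in $L^p$.
\end{proof}

\begin{lemma}\label{mom}
The velocity is bounded on $[0,T_*)\times\I$. For every $n\ge3$,
\[
\int\theta^n\dd x\le C_n,\qquad\int_s^tD_n\le C_n(1+t-s).
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} For $z\in H^1(\I)$,
\[
\|z\|_\infty^2\le\|z\|^2+2\|z\|_y\|z_y\|_y,\qquad\|z\|_y\le\|z\|_\infty^{1/p}\|z\|^{1-1/p}\|\tau\|_{L^p}^{1/2}.
\]
By Lemma \ref{Lp}, on time intervals of length at most one we therefore have
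\begin{equation}\label{emb}
\|z\|_{L^{p_1}_{t,x}}^2\lesssim\sup_t\|z\|^2+\int\|z_y\|_y^2\dd t\qquad(p_1<6).
\end{equation}
Since $\|\bu_y\|_y^2+\|(\sqrt\theta)_y\|_y^2\lesssim D_\beta$, this applies to $\bu$ and $\sqrt\theta$. Hence
\[
H=1+\rho\theta^{2-\delta}+\theta^{3/2}+|\bu|^3
\]
is bounded in $L^{p_2}_{t,x}$ on such intervals, for some $p_2>\frac32$. Fix $p_1<6$ with $(1-1/p_2)p_1>2$.

Each component $\xi$ of $\tilde\bu$ satisfies
\[
\xi_t=\tau r^{-k}(r^k\nu_\xi\,\xi_r)_r-\mathbf 1_{\xi=r^\omega u}\,\tau\Big[\frac{2m(1+\omega)\mu\xi}{r^2}+r^\omega P_r\Big]+O(|\bu|^2),
\]
where $(k,\nu_\xi)=(m-2\omega,\nu)$, $(3,\mu)$, $(1,\mu)$, respectively. Multiply by $\pm r^{k-m}z$, where $z=(\pm\xi-L)_+$ and $L\ge0$. The term containing $1+\omega$ has a good sign. Integrating the pressure term by parts, we obtain
\[
\ddt\int r^{k-m}z^2\dd x+c\|z_y\|_y^2\lesssim\int_{z>0}H\dd x.
\]
Use the levels $L(2-2^{-j})$ and the usual nested cut-offs in time, and let $Y_j$ be the measure of the corresponding space-time level set. By \eqref{emb},
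\[
4^{-j}L^2\,Y_{j+1}^{2/p_1}\lesssim2^j\,Y_j^{1-1/p_2},\qquad Y_0\lesssim L^{-2}.
\]
For large $L$, (F1) gives $|\xi|\le2L$ at all times bounded away from zero. Near $t=0$ the velocity is bounded by continuity.

\emph{Step 2.} Let $\Psi=c_v\theta^n/n+\theta^{n-1}|\bu|^2$. From \eqref{sys} and \eqref{hat},
\begin{multline*}
\ddt\int\Psi\dd x+\int\big(\theta^{n-1}W+(n-1)\theta^{n-2}\kappa\theta_r^2\big)\dd y\\
\lesssim\int\theta^{n-2}\Big(|W|+|\bu_y||q|+|\theta_y||\bm S|+\frac{\kappa\theta_y^2}\theta\Big)\dd y.
\end{multline*}
By \eqref{sd} and \eqref{flux}, this implies
\[
\ddt\int\Psi\dd x+cD_n\lesssim D_{n-1/2}+\int\theta^{n-1}\big(\mu+P+P^2/\mu\big)\dd y.
\]
By \eqref{rho}, the last integral is $O\big(\|\theta\|_\infty^{n-1}\mu(\|\theta\|_\infty)+\|\theta\|_\infty^n\big)$. In view of \eqref{sup}, the whole right-hand side is at most $\epsilon D_n+C_\epsilon(1+D)$. Also $\int\Psi\dd x\lesssim1+D_n$. Thus
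\[
\ddt\int\Psi\dd x+c\int\Psi\dd x+cD_n\lesssim1+D,
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{vol}
We have $\tau\asymp1$ on $[0,T_*)\times\I$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{trace} with $A=\hat u$, $J=S_1$ and
\[
V=(\bu,E),\qquad\tilde J=r^m(\bm S,\,q+\bu\cdot\bm S),\qquad\Gamma(V)=1\big/\nu\big((E-\tfrac12|\bu|^2)/c_v\big).
\]
The range of $V$ lies in the convex set $\{|\bu|\le C,\ E-\frac12|\bu|^2\ge c_v\theta_*\}$, on which $\Gamma$ and $\nabla\Gamma$ are bounded. The sources are now at most linear in the gradients:
\[
|f|\lesssim\sqrt{\mu\theta\sd}+\rho|\bu|^2,\qquad|\tilde f|\lesssim\sqrt{\mu\theta\sd}+P+\rho.
\]
By \eqref{H2}, $\mu\lesssim\theta^K$. For a sufficiently large $n$, \eqref{rho} and \eqref{sup} therefore give
\begin{align*}
\|A_y\|_y+\|V_y\|_y+\|\bu\|_\infty+\int|f|\Lambda\dd y&\lesssim\sqrt{D_n},\\
\|J\|_y+\|\tilde J\|_y+\int|\tilde f|\Lambda\dd y&\lesssim1+\sqrt{D_n}.
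\end{align*}
By Lemma \ref{mom} and \eqref{hardy}, we have $\mathcal M\lesssim1$ and $\mathcal F\lesssim D_n$. Hence
\[
\mathcal Z(s,t)\lesssim1+\int_s^t\big(\sqrt{D_n}+D_n\big).
\]
Now $\sqrt{D_n}+D_n\le\epsilon(1+D_{2n})+C_\epsilon D$. So $\mathcal Z(s,t)\le C+c_0(t-s)$, uniformly in $x_0$, and \eqref{LU} finishes the proof.
\end{proof}

\subsection{Upper bound for the temperature}

By Lemmas \ref{mom} and \ref{vol}, each component $z$ of $\bu$ solves on $\mathbb R$ an equation
\begin{equation}\label{lin}
z_t=(\mathsf az_x+\mathsf b_1)_x+\mathsf b_2z_x+\mathsf b_3,\qquad\mathsf a\asymp\mu,\quad|\mathsf b_2|\lesssim\mu,\quad|\mathsf b_1|+|\mathsf b_3|\lesssim\mu+\theta.
\end{equation}

\begin{lemma}\label{up}
The temperature is bounded on $[0,T_*)\times\I$.
\end{lemma}
\begin{proof}
Suppose not. Then there are points $(t_n,x_n)$ with $t_n\to T_*$ and
\[
\Theta_n=\theta(t_n,x_n)=\max_{t\le t_n,\,x}\theta\to\infty.
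\]
Put $\mu_n=\mu(\Theta_n)$. Let $\varrho_n$ be the largest number such that $\theta\ge\Theta_n/2$ for $|x-x_n|\le\varrho_n$ and $0\le t_n-t\le\varrho_n^2/\mu_n$. Since $\int\theta\dd x\lesssim1$, we have $\varrho_n\lesssim1/\Theta_n$. Set
\[
x=x_n+\varrho_nX,\qquad t=t_n+\varrho_n^2s/\mu_n,\qquad\vartheta=1-\theta/\Theta_n,\qquad\mathsf m=\mu(\theta)/\mu_n,
\]
and let $\mathcal C_R=(-R^2,0]\times(-R,R)$. For large $n$, the rescaled solution is defined for $-10\le s\le0$. There $0\le\vartheta<1$ and $\mathsf m\le1$, and $\mathsf m\asymp1$ wherever $\vartheta\le\frac34$.

After rescaling, \eqref{lin} has leading coefficient $\asymp\mathsf m$, and its other coefficients are $O(\mathsf m)$. The local energy estimate gives, for $R\le1$,
\[
\iint_{\mathcal C_R}\mathsf m|\bu_X|^2\lesssim R\,\big(\operatorname{osc}_{\mathcal C_{2R}}\bu\big)^2+R^3,
\]
and the same holds for translated cylinders. On $\mathcal C_1$ the equation is uniformly parabolic. So, by (F3), the left-hand side is $O(R^{1+\sigma_0})$ for cylinders centered at the origin, with $\sigma_0>0$ independent of $n$.

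The rescaled temperature equation is
\begin{equation}\label{vt}
\vartheta_s=(\mathsf a_0\vartheta_X)_X-f,\qquad\mathsf a_0\asymp\mathsf m,\qquad-\frac C{\Theta_n}\le f\le\frac C{\Theta_n}\big(\mathsf m|\bu_X|^2+1\big).
\end{equation}
Let $\tilde{\mathsf a}=\mathsf a_0$ on $\{\vartheta<\frac34\}$, and $\tilde{\mathsf a}=1$ elsewhere. Then $\tilde{\mathsf a}\asymp1$, and $\tilde\vartheta=\min\{\vartheta,\frac34\}$ satisfies $\tilde\vartheta_s-(\tilde{\mathsf a}\tilde\vartheta_X)_X\ge-f_+$. Let $\mathsf G(s,X)$ be the corresponding fundamental solution from $(s,X)$ to $(0,0)$. Since $\tilde\vartheta(0,0)=0$, comparison gives
\[
\int_{\mathbb R}(\mathsf G\tilde\vartheta)(-5,X)\dd X\le\int_{-5}^0\!\int_{\mathbb R}\mathsf Gf_+\lesssim\frac1{\Theta_n}.
\]
The last bound uses (F4). Near the origin, $\mathsf G\lesssim1/R$ on $\mathcal C_R\setminus\mathcal C_{R/2}$, and we sum $R^{\sigma_0}$ over dyadic $R$. Elsewhere we use the Gaussian decay and the energy bound on unit cylinders. By the lower bound in (F4), $\vartheta(-5,\cdot)\to0$ in $L^1_{\rm loc}$.

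Test \eqref{vt} with $\zeta(X/R)^2\vartheta$, where $\zeta$ is a cut-off function equal to one on $[-1,1]$. For $R\ge2$ this gives
\[
\limsup_{n\to\infty}\ \sup_{-5\le s\le0}\int_{-2}^2\vartheta^2\dd X\le\frac CR.
\]
Letting $R\to\infty$, we see that $\vartheta\to0$ in $L^2(\mathcal C_2)$.

Finally, take levels $k_j$ increasing from $\frac18$ to $\frac14$, and cylinders shrinking from $\mathcal C_2$ to $\mathcal C_{3/2}$, both geometrically. Let $\zeta_j$ be the associated cut-offs, and let $Y_j$ be the measure of $\{\vartheta>k_j\}$ in the $j$th cylinder. Test \eqref{vt} with $\zeta_j^2(\vartheta-k_j)_+$. Since $\mathsf a_0\asymp1$ where $\tilde\vartheta_X\ne0$, the squared norm of $\zeta_j(\tilde\vartheta-k_j)_+$ in $L^\infty L^2\cap L^2H^1\subset L^6$ is at most $C4^jY_j$. Hence $Y_{j+1}\le C^{j+1}Y_j^3$. For large $n$, (F1) gives $\vartheta\le\frac14$ on $\mathcal C_{3/2}$. This contradicts the maximality of $\varrho_n$.
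\end{proof}

\subsection{Estimates on first-order derivatives}

We now know that $\tau\asymp1$, $\theta\asymp1$ and $|\bu|\lesssim1$. By \eqref{lin} and (F3), $\bu$ is uniformly H\"older continuous for $t\ge t_*$, where $t_*\in(0,T_*)$ is fixed. Put
\[
U=(\tau-\bar\tau,\bu,\theta-\bar\theta),\qquad\bar P=\bar\theta/\bar\tau,\qquad\bm\sigma=\bm S+(\bar P,0,0),\qquad\mathcal Y=\|U\|^2+D.
\]
Then $D\asymp\|(\bu_x,\theta_x)\|^2$. Each velocity component $u_i$ satisfies $(u_i)_x=\mathsf a_i\sigma_i+\mathsf b_i$, where $\mathsf a_i\asymp1$ and $\mathsf b_i=O(|U|)$ are $C^1$ functions of $(\tau,\theta,r,\bu)$. Define
\[
Y=\int\Big(\sum_i\mathsf a_i\sigma_i^2+\tau q^2\Big)\dd x,\qquad\text{so that}\quad\mathcal Y\asymp Y+\|U\|^2.
\]

\begin{lemma}\label{first}
For $t_*\le t<T_*$,
\begin{align}
\frac{\mathrm dY}{\mathrm dt}+c\|(\bm\sigma_x,\theta_t)\|^2&\lesssim(1+\mathcal Y)\mathcal Y,\label{Y}\\
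\ddt\|(\ln\tau)_x\|^2+c\|(\ln\tau)_x\|^2&\lesssim(1+\mathcal Y)\big(\mathcal Y+\|\bm\sigma_x\|^2\big).\label{tx}
\end{align}
\end{lemma}
\begin{proof}
We have $\bu_t=r^m\bm\sigma_x+O(|\bm\sigma|+|U|)$. Differentiate $(u_i)_x=\mathsf a_i\sigma_i+\mathsf b_i$ in time and test with $\sigma_i$; this is justified by mollification in time. We obtain
\[
\ddt\int\sum_i\mathsf a_i\sigma_i^2\dd x+c\|\bm\sigma_x\|^2\lesssim\int\big(|\theta_t|+|\bm\sigma_x|+|\bm\sigma|+|U|\big)\big(|\bm\sigma|^2+|\bm\sigma|\big)\dd x+\mathcal Y.
\]
Next multiply the temperature equation by $\kappa\theta_t$. Since $(\kappa\theta_t)_x=(\kappa\theta_x)_t$ and $|W|\lesssim|\bm\sigma|^2+|\bm\sigma|+|U|$,
\[
\ddt\int\tau q^2\dd x+c\|\theta_t\|^2\lesssim\|\bm\sigma\|_{L^4}^4+(1+\|\bm\sigma\|_\infty)\mathcal Y.
\]
Adding these estimates and using $\|\bm\sigma\|_\infty\lesssim\|\bm\sigma\|+\|\bm\sigma_x\|$, we get \eqref{Y} with the extra term $C\|\bm\sigma\|_{L^4}^4$ on the right.

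To absorb this term, use the uniform continuity of $\bu$. Mollification in $x$ gives $\bu^\epsilon$, vanishing at the walls, with $|\bu-\bu^\epsilon|\le\epsilon$ and $|\bu^\epsilon_x|\le C_\epsilon$. Then
\[
\int\mathsf a_i\sigma_i^4=\int\sigma_i^3\big[(u_i-u_i^\epsilon)_x+(u_i^\epsilon)_x-\mathsf b_i\big]\le3\epsilon\int\sigma_i^2|(\sigma_i)_x|+C_\epsilon\int|\sigma_i|^3.
\]
Hence $\|\bm\sigma\|_{L^4}^4\le C\epsilon^2\|\bm\sigma_x\|^2+C_\epsilon\|\bm\sigma\|^2$, which proves \eqref{Y}.

Finally, differentiate $(\ln\tau)_t=(\sigma_1+P-\bar P)/\nu+(m-\omega)u/r$ in $x$:
\[
(\ln\tau)_{xt}+\frac P\nu(\ln\tau)_x=O\big(|\bm\sigma_x|+(1+|\bm\sigma|)|\theta_x|+|u_x|+|u|\big).
\]
Testing with $(\ln\tau)_x$ gives \eqref{tx}.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

\subsection{Global solvability}

\begin{proposition}\label{local}
Let $\mu,\kappa\in C^2(0,\infty)$ be positive, and assume \eqref{H1} and \eqref{data}. Then \eqref{sys}--\eqref{ibc} has a unique strong solution on some interval $[0,T_0]$. For fixed coefficients, $T_0$ depends only on an upper bound for the $H^1$ norm of the data and on positive lower bounds for $\tau_0$ and $\theta_0$.
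\end{proposition}
\begin{proof}
This is the usual contraction argument. Let $Z=(\bu,\theta)$ lie in a ball of
\[
X=C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)
\]
and satisfy \eqref{ibc}. Define $r=r|_{t=0}+\int_0^tu$ and $\tau=r^mr_x$. Then $\tau$ moves by $O(T^{1/2})$ in $H^1$, and $\theta$ moves by $O(T^{1/4})$ in $L^\infty$. The remaining equations have the form
\[
Z_t-\mathsf A_0Z_{xx}=(\mathsf A-\mathsf A_0)Z_{xx}+\mathsf N.
\]
Here $\mathsf A(\tau,\theta,r)$ is diagonal and positive, and $\mathsf A_0=\mathsf A|_{t=0}$. The term $\mathsf N$ is a polynomial in $(Z_x,\tau_x)$ with locally Lipschitz coefficients, and $|\mathsf N|\lesssim(1+|Z_x|)(1+|Z_x|+|\tau_x|)$.

Since $\|Z_x\|_{L^2L^\infty}\lesssim T^{1/4}\|Z\|_X$, the right-hand side has size and Lipschitz constant $O(T^{1/4})$ as a map into $L^2(0,T;L^2)$. The operator on the left has maximal regularity in $X$, as one sees by testing with $Z_{xx}$. For small $T$ the solution map is therefore a contraction.
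\end{proof}

Suppose that $T_*<\infty$. Lemmas \ref{cold}, \ref{vol} and \ref{up} bound $\tau$ and $\theta$ above and below. Since $\mathcal Y\in L^1(0,T_*)$, inequality \eqref{Y} and Gr\"onwall's lemma bound $Y$ and $\int_{t_*}^{T_*}\|\bm\sigma_x\|^2$. Then \eqref{tx} bounds $\|\tau_x\|$. Proposition \ref{local} now extends the solution beyond $T_*$, a contradiction. Hence $T_*=\infty$, and the estimates of Section \ref{sec2} hold uniformly on $[0,\infty)$.

\subsection{Convergence decay rate}

The relative entropy
\[
\mathcal H=\int\Big[\bar\theta\phi(\tau/\bar\tau)+\tfrac12|\bu|^2+c_v\bar\theta\phi(\theta/\bar\theta)\Big]\dd x\asymp\|U\|^2
\]
satisfies $\mathrm d\mathcal H/\mathrm dt=-\bar\theta D$. By Poincar\'e's inequality and the conservation of energy, $\|(\bu,\theta-\bar\theta)\|^2\lesssim D$.

Let $\psi=\int_0^x(\tau-\bar\tau)$. It vanishes at the walls, and $\psi_t=r^mu$. By \eqref{hat},
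\[
\ddt\int\hat u\psi\dd x\le\int(P-\bar P)(\tau-\bar\tau)\dd x+C\sqrt D\,\|\tau-\bar\tau\|+CD\le-c\|\tau-\bar\tau\|^2+CD.
\]
For small $\epsilon$, the functional $\mathcal H+\epsilon\int\hat u\psi\dd x$ is comparable to $\|U\|^2$, and its derivative is at most $-c\mathcal Y$. Consequently
\[
\|U(t)\|^2+\int_t^\infty\mathcal Y\lesssim e^{-ct}.
\]
The uniform Gr\"onwall lemma, applied to \eqref{Y} on unit time intervals, gives
\[
Y(t)+\int_t^\infty\|\bm\sigma_x\|^2\lesssim e^{-ct}\qquad(t\ge t_*).
\]
Then \eqref{tx} gives exponential decay of $\|\tau_x\|$. Finally, $r^{m+1}-\bar r^{m+1}=(m+1)\psi$, so $\|r-\bar r\|_{H^2}\lesssim\|\tau-\bar\tau\|_{H^1}$. This proves \eqref{decay} and completes the proof of Theorem \ref{thm1}.\hfill$\square$

\subsection{Power laws with $\alpha>\frac12$}

Fix a smooth nondecreasing function $g$ that equals $\frac14$ near zero and satisfies $g(s)=s$ for $s\ge\frac12$. Given $0<\theta_1\le1$, replace $\theta^\alpha$ in \eqref{power} by
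\[
\theta^{1/2}\big[\theta_1g(\theta/\theta_1)\big]^{\alpha-1/2}.
\]
The coefficients are unchanged for $\theta\ge\theta_1/2$. They now satisfy \eqref{H1}--\eqref{H3} with $\delta=\frac12$, and $K$ is controlled by upper bounds for $\alpha$ and $(4/\theta_1)^{\alpha-1/2}$. Theorem \ref{thm1} applies to the modified problem. It therefore suffices to choose $\theta_1$ so that the modified solution satisfies $\theta\ge\theta_1$.

In case (i), take $\theta_1\le1$ below the infimum of the temperature on the maximal interval. By uniqueness, the two solutions agree on that interval. If it were finite, the modified solution would extend the original one. So it is infinite, and the two solutions coincide.

In case (ii), let $K_0$ be a value of $K$ that works whenever $\alpha\le1$ and $(4/\theta_1)^{\alpha-1/2}\le2$. Let $\theta_1=\theta_*$ be the lower bound from Lemma \ref{cold} for $K_0,\gamma,\Pi_0,V_0$. Then choose $\epsilon_0\le\frac12$ with $(4/\theta_1)^{\epsilon_0}\le2$.

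In case (iii), let $\Theta_0=\min\{\frac14,V_0^{-1}\}$ and $\theta_1=e^{-2}\Theta_0$. This fixes $K$, and hence a constant $C_1$ in Lemma \ref{cold} that is valid for all $\gamma\le2$. By Jensen's inequality, $\phi(\int\theta\dd x)\le\Pi_0/c_v$. Thus, for $\gamma$ close enough to $1$,
\[
\int\theta\dd x\ge\tfrac12,\qquad c_v\phi(\Theta_0)\ge C_1,\qquad c_v\ge C_1.
\]
Lemma \ref{cold} then gives $\theta\ge\theta_1$. This proves Theorem \ref{thm2}.\hfill$\square$

\end{document}
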